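\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{\mathbb C}
\newcommand{\Zee}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fpe}{\mathfrak{pe}}
\newcommand{\fspe}{\mathfrak{spe}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fsq}{\mathfrak{sq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\qet}{qet}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ssec}{\subsection*}
\newenvironment{stm}[1]
 {\par\medskip\noindent{\bf #1.}\ \itshape\ignorespaces}{\par\medskip}

\begin{document}

\title[Invariants of the classical Lie superalgebras]
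{A short proof of Sergeev's theorems on the invariants of
the classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sergeev described, up to polarization, the polynomial invariants of
several even and odd vectors and covectors for $\fgl(V)$, $\fsl(V)$,
$\fosp(V)$, $\fpe(V)$, $\fspe(V)$, $\fq(V)$ and $\fsq(V)$. We prove all
seven descriptions, including the polynomiality of the super Pfaffian and
of the generators for $\fsq(V)$, by elementary means. The main tools are
restriction to a linear slice, odd reflections and a count of odd
variables.
\end{abstract}

\subjclass{17A70, 13A50}
\keywords{Invariant theory, Lie superalgebras, super Pfaffian.}

\maketitle

This note reproves the theorems stated in \S 1 of Sergeev's paper
\cite{S1}, and keeps their numbers. No result of that paper is used.
Conventions on signs and on the queer determinant are collected in the
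Appendix.

\section*{\S 1. The problem and the results}

\ssec{1.0} Let $V$ be a complex superspace of dimension $(n,m)$, with a
basis indexed by $I=\{1,\dots,n,\bar1,\dots,\bar m\}$; the barred indices
are odd. For finite-dimensional superspaces $U$ and $W$, the algebra
$$
\fA=S^{\bullet}(U\otimes V\oplus V^*\otimes W)
$$
consists of the polynomials in the coordinates of several even and odd
vectors $v_s$ and covectors $v^*_t$. We write the vectors as the columns
of an even supermatrix $X$, and the covectors as the rows of an even
supermatrix $Y$. A Lie superalgebra $\fg\subset\fgl(V)$ acts on $\fA$ by
the derivations
$$
\delta_\xi X=\xi X,\qquad \delta_\xi Y=-Y\xi\qquad(\xi\in\fg).
$$
Odd elements are supplied with odd parameters, so that $\xi$ is always an
even supermatrix (see A1).

The {\it polarization operators} are the derivations $X\mapsto X\xi$ and
$Y\mapsto\xi Y$, where $\xi$ is now any even supermatrix of the right size
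(see A2). They commute with $\fg$. A subsuperspace that they preserve is
called {\it stable}. A set of invariants is {\it basic} if the smallest
stable subalgebra containing it is $\fA^{\fg}$.

We suppose that there is a vector and a covector for each index in $I$,
and possibly more; for fewer, see the Remark in 2.2. Let $\fB\subset\fA$
be the algebra of polynomials in the $v_i$, $v_i^*$ with $i\in I$. In
$\fB$ all matrices are square, and we name their blocks as follows:
\begin{gather*}
X=\blk x\eta\theta y,\qquad Y=\blk{x'}{\eta'}{\theta'}{y'},\\
YX=\blk ABCD,\qquad \xi=\blk abcd.
\end{gather*}
By $\prod C$ we mean the product of all entries of $C$ in some order.

\begin{stm}{1.1. Theorem}
The scalar products $(v_t^*,v_s)=(YX)_{ts}$ generate the algebra of
$\fgl(V)$-invariants.
\end{stm}

\begin{stm}{1.2. Theorem}
The scalar products and the polynomials
$$
f_k=(\det x\det y')^k\prod C,\qquad f_{-k}=(\det x'\det y)^k\prod B
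\qquad(k\ge1)
$$
form a basic set of $\fsl(V)$-invariants.
\end{stm}

\ssec{1.3} Suppose that $\fg$ is defined by a nondegenerate form with
matrix $\Phi$, that is, by the equation $\xi^{st}\Phi+\Phi\xi=0$. The form
turns covectors into vectors, so we take $U=0$. The scalar products
$(v_s,v_t)$ are now the entries of $Q=X^{st}\Phi X$. In $\fB$, we denote
by $P$ and $R$ the diagonal blocks of $Q$ that belong to the even and to
the odd vectors, respectively.

For $\fosp(V)$ we have $m=2r$. Choose the basis so that
$\Phi=\diag(1_n,J)$, where $J$ is the direct sum of $r$ blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
$P=x^tx+\theta^tJ\theta$.

\begin{stm}{Theorem}
There is an $\fosp(V)$-invariant polynomial $\Omega$ with
$\Omega^2=(\det P)^{2r+1}$. Together with the scalar products it forms a
basic set of $\fosp(V)$-invariants.
\end{stm}

\ssec{1.4} For $\fpe(V)$ we have $m=n$ and
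$\Phi=\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)$. Thus
$\fpe(V)$ is given by $d=-a^t$, $b=b^t$, $c=-c^t$, and $\fspe(V)$ by the
further condition $\tr a=0$. We have
$$
Q=\blk PH{H^t}R,\qquad
\begin{aligned}
P&=x^t\theta+\theta^tx,\\ H&=x^ty+\theta^t\eta,\\ R&=y^t\eta-\eta^ty.
\end{aligned}
$$

\begin{stm}{1.4.1. Theorem}
The scalar products generate the algebra of $\fpe(V)$-invariants.
\end{stm}

\begin{stm}{1.4.2. Theorem}
The scalar products and the polynomials
$$
p_k=(\det x)^k\prod_{s\le t}P_{st},\qquad
p_{-k}=(\det y)^k\prod_{s<t}R_{st}\qquad(k\ge1)
$$
form a basic set of $\fspe(V)$-invariants.
\end{stm}

\ssec{1.5} For $\fq(V)$ we have $m=n$, $d=a$, $c=b$. Since
$\Pi(V)\simeq V$, it is enough to consider even vectors and covectors. We
record $\xi$ as the $n\times n$ matrix $a+b$, and likewise add the $i$-th
and the $\bar i$-th coordinate of each vector and covector. Now $X$ has
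$n$ rows, $Y$ has $n$ columns, and each of their entries is the sum of an
even and an odd variable. The formulas of 1.0 for $\delta_\xi$ and for the
polarization operators keep their form, and $\fB$ involves $n$ vectors and
$n$ covectors. The polarization operators are thus those of two queer
superalgebras, as in \cite[\S 9]{S1}.

For a square matrix $Z$ with even part $Z_0$ and odd part $Z_1$, put
$$
\qtr Z=\tr Z_1,\qquad \qet Z=\qtr\log(1+Z_0^{-1}Z_1).
$$
The subalgebra $\fsq(V)$ is given by $\qtr\xi=0$. The scalar products
$(v_t^*,v_s)$ and $[v_t^*,v_s]$ are the even and the odd part of
$(YX)_{ts}$.

\begin{stm}{1.5.1. Theorem}
The scalar products generate the algebra of $\fq(V)$-invariants.
\end{stm}

\begin{stm}{1.5.2. Theorem}
For integers $\lambda_1>\dots>\lambda_n>0$, the function
$$
q_\lambda=\qtr(YX)^{\lambda_1}\cdots\qtr(YX)^{\lambda_n}\cdot\qet X
$$
of the first $n$ vectors and covectors is a polynomial. The scalar
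products and all the $q_\lambda$ form a basic set of $\fsq(V)$-invariants.
\end{stm}

\ssec{1.6. Earlier proofs} Sergeev's proofs \cite{S1}, see also \cite{S2},
rest on the decomposition of the tensor powers of $V$ under $\fgl(V)$ and
$\fq(V)$, and on the structure of typical and induced modules. The
invariants of the orthosymplectic supergroup were later reduced to those
of the general linear one by algebraic supergeometry in \cite{LZ1} and
\cite{DLZ}. The latter paper uses faithfully flat descent, and it also
proves Theorem 1.4.1 and the polynomiality of $\Omega$. In \cite{LZ2},
Theorem 1.3 is derived from \cite{LZ1}, Howe duality and integration over
the supergroup. For Theorems 1.2, 1.4.2 and 1.5.2 I know only Sergeev's
proofs.

None of these tools is needed below, nor is the classical first
fundamental theorem. Beyond linear algebra and the first facts of Lie
theory we quote one result, the list of simple associative superalgebras,
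and only for $\fsq(V)$. The general plan is still Sergeev's: pass to $\fB$,
separate typical from atypical modules, and treat the latter by lowering
$\dim V$. Other debts are indicated where they occur. What I have not met
elsewhere are the counts of odd variables in 4.3 and 6.2 and the proofs of
polynomiality in 5.1 and 9.2.

\section*{\S 2. Preparatory lemmas}

\begin{stm}{2.1. Lemma}
Let $\Sigma$ be an affine subspace of a linear supermanifold and
$o\in\Sigma$ a complex point. Let $\mathcal D$ be a set of even and odd
polynomial vector fields whose values at $o$, together with the directions
of $\Sigma$, span the tangent superspace. Let $K$ be a space of rational
functions, regular at $o$, which is preserved by $\mathcal D$. If all
elements of $K$ vanish on $\Sigma$, then $K=0$.
\end{stm}

\begin{proof}
Choose fields $D_i\in\mathcal D$ and affine coordinates $(u,w)$ centred at
$o$ so that $\Sigma=\{u=0\}$ and $D_i(o)=\partial/\partial u_i$. Suppose
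that $K\ne0$. Take a nonzero $f\in K$ whose Taylor series begins in the
least possible degree, and let $f_0$ be its initial form. Since
$D_if\in K$, minimality gives $\partial f_0/\partial u_i=0$ for all $i$.
So $f_0$ does not depend on $u$. As it vanishes for $u=0$, it is zero, a
contradiction.
\end{proof}

We call $\Sigma$ a {\it slice} for $\fg$ if the hypothesis on $\mathcal D$
holds for the fields $\delta_\xi$, $\xi\in\fg$. A {\it semi-invariant} is
a polynomial that spans a $\fg$-submodule. By the lemma, {\it two
semi-invariants with the same character are equal if they agree on a
slice.}

\ssec{2.2} The next lemma does the work of \cite[Theorem II.5.A]{Wy} and
\cite[Theorem 2.2]{S1}. It holds in each of the settings of \S 1. The use
of a Hermitian form to obtain stable complements is standard.

\begin{stm}{Lemma}
Let $M,N\subset\fA$ be stable. Suppose that every nonzero
finite-dimensional subspace $L\subset M\cap\fB$ which is stable in $\fB$
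contains a nonzero element of $N$. Then $M\subset N$.
\end{stm}

\begin{proof}
The Euler operators of the vectors and covectors are polarization
operators, so stable subspaces are multigraded. Declare the monomials
orthogonal, the squared length of a monomial being the product of the
factorials of its exponents. For each variable $z$, even or odd,
$\partial/\partial z$ is adjoint to multiplication by $z$. So the adjoint
of a polarization operator is again one (A2).

If $M\not\subset N$, then in some degree the orthogonal complement $K$ of
$M\cap N$ in $M$ is nonzero, and $K$ is stable. At the point $X=(1\ 0)$,
$Y=(1\ 0)^t$ the polarization operators span the tangent superspace. By
Lemma 2.1, some $f\in K$ does not vanish at this point. The component of
$f$ of degree zero in the surplus vectors and covectors is then a nonzero
element of $L=K\cap\fB$. But $L\cap N=0$, contrary to the hypothesis.
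\end{proof}

From now on we work in $\fB$, and $L$ always denotes a nonzero
finite-dimensional stable subspace of $\fB$. We write $N_0$ for the
algebra generated by the scalar products; it is stable, because their
linear span is. We write $N$ for the smallest stable subalgebra containing
the proposed basic set.

\medskip\noindent{\it Remark.} Let $\fA'\subset\fA$ involve fewer vectors
and covectors. Setting the others equal to zero maps $\fA^\fg$ onto
$\fA'^{\,\fg}$, and so maps generators to generators. Hence Theorems 1.1,
1.4.1 and 1.5.1 hold for all $U$ and $W$. The other theorems hold verbatim
whenever the listed polynomials lie in $\fA'$. Indeed, by the
Poincar\'e--Birkhoff--Witt theorem we may order a product of polarization
operators so that those which differentiate a surplus variable act first,
those of $\fA'$ next, and the rest last. The first kind kill $\fA'$, and
the images of the last kind vanish when the surplus variables do.

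\ssec{2.3} Here we exclude the queer case. Let $e_{ij}$ be the matrix
units, and let $E_{ij}$ be the polarization operator which replaces $v_j$
by $v_i$ (A2). For a given order on $I$, a nonzero multihomogeneous
polynomial $f$ is {\it highest} if $E_{ij}f=0$ for $i<j$. Every $L$
contains one: take an element of lexicographically greatest multidegree.
Denote by $\deg_i$ the degree in $v_i$. We call $L$ {\it typical} if there
is no pair $v_s$, $v_{\bar t}$ such that some nonzero element of $L$ is
independent of both.

We use the {\it even-first} order $1<\dots<n<\bar1<\dots<\bar m$ and the
{\it odd-first} order $\bar1<\dots<\bar m<1<\dots<n$. Fix a passage from
the former to the latter by $nm$ transpositions of neighbours $s<\bar t$.
Let $f^\flat$ be the result of applying the corresponding operators
$E_{\bar ts}$ to $f$ in turn. This lowers each $\deg_s$ by $m$ and raises
each $\deg_{\bar t}$ by $n$. What follows is the usual computation with
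Serganova's odd reflections, cf.\ \cite[\S 1.4]{CW}.

\begin{stm}{Lemma}
Let $f$ be highest for the even-first order. Suppose that $f$ lies in a
typical $L$, or that $\deg_sf\ge m$ for $s=1,\dots,n$. Then $f^\flat$ is
nonzero and highest for the odd-first order.
\end{stm}

\begin{proof}
Let $g$ be highest for an order in which $s$ immediately precedes
$\bar t$, and put $g'=E_{\bar ts}g$. Let $i<j$ and $(i,j)\ne(s,\bar t)$.
The bracket $[E_{ij},E_{\bar ts}]$ is zero, or $\pm E_{is}$ with $i<s$, or
$\pm E_{\bar tj}$ with $\bar t<j$. Hence $E_{ij}g'=0$. Also
$E_{\bar ts}g'=0$, because $E_{\bar ts}^2=0$. So $g'$ is highest for the
transposed order, unless it is zero. Finally,
$$
E_{s\bar t}\,g'=(\deg_sg+\deg_{\bar t}g)\,g,
$$
and either hypothesis makes the coefficient positive at every step.
\end{proof}

The same definitions and lemma apply to covectors. We write $f^\sharp$ for
the covector analog of $f^\flat$.

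\ssec{2.4} Let $\fg=\fosp(V)$ or $\fpe(V)$. Define an involution
$i\mapsto\hat i$ of $I$ by $\Phi_{i\hat i}\ne0$. The equation of $\fg$
shows that, for a suitable sign,
\begin{equation}\tag{2.4.1}
e_{ij}\pm e_{\hat j\hat i}\in\fg\quad\text{whenever }j\ne\hat i.
\end{equation}
Let $I'\subset I$ be preserved by the involution, and let $V'\subset V$ be
the corresponding subspace. For a polynomial $f$ in the vectors $v_j$,
$j\in I'$, denote by $f'$ its restriction to vectors lying in $V'$. That
is, we set the rows of $X$ outside $I'$ equal to zero. This takes
invariants and scalar products for $V$ to those for $V'$.

\begin{stm}{Lemma}
If such an $f$ is a semi-invariant and $f'=0$, then $f=0$. In particular,
if $f$ is an invariant and $f'$ is a polynomial in the scalar products,
then so is $f$.
\end{stm}

\begin{proof}
In the space of $I\times I'$ matrices, let $o$ be the matrix of the
inclusion $V'\subset V$. For $i\notin I'$ and $j\in I'$, the element
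(2.4.1) sends $o$ to $e_{ij}$. So the matrices whose rows outside $I'$
vanish form a slice. For the second claim, subtract from $f$ the same
polynomial in the scalar products of $V$.
\end{proof}

\section*{\S 3. Invariants of $\fgl(V)$}

\ssec{3.1. Proof of Theorem 1.1} This is the argument of \cite[\S 3]{S1}.
The subspace $X=1$ is a slice. An invariant $f(X,Y)\in\fB$ agrees on it
with the invariant $f(1,YX)$. Hence $f=f(1,YX)\in N_0$, and Lemma 2.2
applies. \qed

\section*{\S 4. Invariants of $\fsl(V)$}

The element $e_{ii}$ multiplies a monomial by its degree in the $i$-th row
of $X$ minus its degree in the $i$-th column of $Y$. As $\fsl(V)$ is an
ideal complementary to $\Cee e_{ii}$, its invariants form the direct sum
of the stable spaces
$$
M_k=\{f:\ \delta_\xi f=k\str\xi\cdot f\ \text{ for }\xi\in\fgl(V)\},
\qquad k\in\Zee.
$$
Reversing the parity of all indices exchanges $M_k$ with $M_{-k}$ and
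$f_k$ with $f_{-k}$. Since $M_0=N_0$, we assume in this section that
$k>0$.

\begin{stm}{4.1. Lemma}
$f_k\in M_k$.
\end{stm}

\begin{proof}
We have $\delta_\xi x=ax+b\theta$, $\delta_\xi y'=-\theta'b-y'd$ and
$C=\theta'x+y'\theta$. Since $b$ and $\theta'$ have odd entries,
\begin{align*}
\delta_\xi\log(\det x\det y')
&=\tr a-\tr d+\tr(b\theta x^{-1})+\tr(by'^{-1}\theta')\\
&=\str\xi+\tr(by'^{-1}Cx^{-1}).
\end{align*}
The entries of $C$ are odd invariants, so $\prod C$ is an invariant which
annihilates the last term.
\end{proof}

\begin{stm}{4.2. Lemma}
Every $L\subset M_k$ is typical, both for vectors and for covectors.
\end{stm}

\begin{proof}
A nonzero multihomogeneous $f\in L$ does not vanish on the slice $X=1$. So
one of its monomials contains only diagonal entries of $X$. The degree of
this monomial in $v_s$ is its degree in the $s$-th row of $X$, which is at
least $k$ because $e_{ss}$ acts by $k$. In the same way, the slice $Y=1$
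and the element $e_{\bar t\bar t}$ show that $f$ has degree at least $k$
in each $v^*_{\bar t}$.
\end{proof}

\ssec{4.3. Proof of Theorem 1.2} Let $L\subset M_k$. For a nonzero
multihomogeneous $f\in L$ put
$$
\nu(f)=(\text{degree in even vectors})-(\text{degree in even
covectors})-kn.
$$
Write $|x|,|\theta|,\dots$ for the degrees of a monomial of $f$ in the
blocks. The element $\xi=\diag(1_n,0)$ gives
$|x|+|\eta|-|x'|-|\theta'|=kn$, whence
$$
\nu(f)=|\theta|-|\eta|+|\theta'|-|\eta'|.
$$
The subspace
$$
\Sigma=\{x=1,\ \eta=0,\ \theta=0,\ y'=1\}
$$
is a slice for $\fgl(V)$, since at $X=Y=1$ these four blocks vary by
$a$, $b$, $c$, $-d$. So $f|_\Sigma\ne0$. Each of $\theta'$, $\eta'$
consists of $nm$ odd variables, and therefore $-nm\le\nu(f)\le nm$.

Now take $f$ highest for the even-first order, both in vectors and in
covectors. By Lemmas 4.2 and 2.3, $f^\flat$ and $f^\sharp$ are nonzero.
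The values of $\nu$ on them are $\nu(f)-nm$ and $\nu(f)+nm$, so the bounds
force $\nu(f^\sharp)=nm$. Thus each monomial of $f^\sharp|_\Sigma$
contains all entries of $\theta'$ and none of $\eta'$:
$$
f^\sharp|_\Sigma=\psi(x',y)\prod\theta'
$$
for a polynomial $\psi$. On $\Sigma$ we have $A=x'$, $D=y$ and
$f_k=\prod\theta'$. Hence $f^\sharp=\psi(A,D)f_k\in N$, and Lemma 2.2
gives $M_k\subset N$. \qed

\section*{\S 5. Invariants of $\fosp(V)$}

The group $O(n)$ acts on the invariants, and $SO(n)$ acts trivially. So
the invariants form the direct sum of the stable spaces $M_\eps$,
$\eps=0,1$, on which $O(n)$ acts by $\det^\eps$. (If $n=0$, there is only
$M_0$.) The monomials of an element of $M_\eps$ have degree congruent to
$\eps$ modulo $2$ in each of the first $n$ rows of $X$.

\ssec{5.1} Put $u=\theta x^{-1}$, so that $P=x^t(1+u^tJu)x$. Following
\cite{LZ2}, define
$$
\Omega=(\det x)^{2r+1}\det(1+u^tJu)^{r+1/2}
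$$
by the binomial series, which terminates because the entries of $u$ are
odd. Clearly $\Omega^2=(\det P)^{2r+1}$.

\begin{stm}{Lemma}
$\Omega$ is a polynomial. It lies in $M_1$, has degree $2r+1$ in each of
$v_1,\dots,v_n$, and is highest for the even-first order.
\end{stm}

\begin{proof}
A product of entries from one row of $u$ has the form
$$
u_{ji_1}\cdots u_{ji_l}=\sum_{s_1<\dots<s_l}
\theta_{js_1}\cdots\theta_{js_l}\,
\det\bigl((x^{-1})_{s_\alpha i_\beta}\bigr)_{\alpha,\beta=1}^l .
$$
By Jacobi's identity, a minor of $x^{-1}$ is, up to sign, a minor of $x$
divided by $\det x$. As $u$ has $2r$ rows, the factor $(\det x)^{2r}$
clears the denominator of every polynomial in $u$. So $\Omega$ is a
polynomial.

Modulo odd variables $\Omega$ is $(\det x)^{2r+1}$, so it is not a zero
divisor. Therefore a derivation which kills $\det P$, and hence
$\Omega^2$, kills $\Omega$. This applies to the $\delta_\xi$ and to the
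$E_{ij}$ with $i<j$. The degrees and the action of $O(n)$ are visible in
the definition.
\end{proof}

\ssec{5.2} The next lemma is the familiar consequence of an open Borel
orbit; for supervarieties cf.\ \cite{She}.

\begin{stm}{Lemma}
An invariant $g$ which is highest for the odd-first order does not vanish
at $X=1$. Hence two such invariants of the same multidegree are
proportional.
\end{stm}

\begin{proof}
The line $\Cee g$ is preserved by the $\delta_\xi$ and by the $E_{ij}$
with $i\le j$. At $X=1$ these fields have the values $\xi\in\fosp(V)$ and
$\pm e_{ij}$. Their span also contains each $e_{ij}$ with $i>j$. Indeed,
if $j=\hat i$, then $e_{ij}\in\fsp(2)\subset\fosp(V)$. Otherwise
$\hat j<\hat i$, and we use (2.4.1). Now apply Lemma 2.1 with
$\Sigma=\{1\}$. For the second claim, take a nontrivial linear combination
that vanishes at $1$.
\end{proof}

\ssec{5.3. Proof of Theorem 1.3} We show by induction on $n$ that
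$M_0=N_0$ and $M_1\subset N$. Let $L\subset M_\eps$. By Lemma 2.2 it is
enough to find a nonzero element of $L$ which lies in $N_0$ if $\eps=0$,
and in $N$ if $\eps=1$.

Suppose first that a nonzero $f\in L$ is independent of an even vector.
After renumbering, this vector is $v_n$. Apply Lemma 2.4 with
$I'=I\setminus\{n\}$. Since $f'\ne0$, some monomial of $f$ avoids the
$n$-th row, so $\eps=0$. Then $f'$ lies in the space $M_0$ for $V'$. The
induction hypothesis and Lemma 2.4 give $f\in N_0$.

In the remaining case, which includes $n=0$, the space $L$ is typical.
Take $f\in L$ highest for the even-first order and put
$$
g=f^\flat,\qquad\alpha_s=\deg_sg,\qquad\beta_t=\deg_{\bar t}g-n\ge0.
$$
By Lemma 2.3, $g$ is highest for the odd-first order. The sequences
$\alpha$ and $\beta$ are nonincreasing, because highest weights of
finite-dimensional $\fsl(2)$-modules are nonnegative. By Lemma 5.2, $g$
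contains a monomial in the diagonal entries of $X$, and the degrees of
this monomial in the rows are its degrees in the vectors. Hence
$\alpha_s\equiv\eps\pmod2$, and invariance under the diagonal matrices of
$\fsp(2r)$ gives $\beta_{2j-1}=\beta_{2j}$.

We now build an invariant with these degrees, as in \cite[5.5]{S1}. The
leading $i\times i$ minor of $P$ is highest for the even-first order, and
has degree $2$ in each of $v_1,\dots,v_i$. The numbers
$\alpha_s+2r-\eps(2r+1)$ are even, nonnegative and nonincreasing. So some
product $h$ of $\Omega^\eps$ and such minors has $\deg_sh=\alpha_s+2r$ for
all $s$. Since $h(1)=1$, it is nonzero, and hence highest. By Lemma 2.3,
$h^\flat$ is highest for the odd-first order. Its degrees are $\alpha_s$
in $v_s$ and $n$ in $v_{\bar t}$.

The matrix $R$ is skew-symmetric with even entries. The Pfaffian of its
leading $2j\times2j$ submatrix is highest for the odd-first order, equals
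$1$ at $X=1$, and has degree $1$ in each of
$v_{\bar1},\dots,v_{\overline{2j}}$. So some product $\psi$ of these
Pfaffians has $\deg_{\bar t}\psi=\beta_t$ for all $t$. By Lemma 5.2, $g$
is a multiple of $\psi h^\flat$. This lies in $N$, and in $N_0$ if
$\eps=0$. \qed

\section*{\S 6. Invariants of $\fpe(V)$}

For $k\in\Zee$ consider the stable space
$$
M_k=\{f:\ \delta_\xi f=k\tr a\cdot f\ \text{ for }\xi\in\fpe(V)\},
$$
and put $p_0=\prod_{s\le t}P_{st}\in N_0$. We prove two lemmas for all $k$
at once; they will also serve in \S 7.

\begin{stm}{6.1. Lemma}
$p_k\in M_k$ for all $k\in\Zee$.
\end{stm}

\begin{proof}
Since $b$ is symmetric and $c$ is skew-symmetric,
\begin{align*}
\delta_\xi\log\det x&=\tr a+\tr(b\theta x^{-1})
 =\tr a+\tfrac12\tr\bigl(b\,(x^t)^{-1}Px^{-1}\bigr),\\
\delta_\xi\log\det y&=\tr d+\tr(c\eta y^{-1})
 =-\tr a+\tfrac12\tr\bigl(c\,(y^t)^{-1}Ry^{-1}\bigr).
\end{align*}
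The entries of $P=P^t$ and $R=-R^t$ are odd invariants. So the last terms
are annihilated by $\prod_{s\le t}P_{st}$ and $\prod_{s<t}R_{st}$,
respectively.
\end{proof}

\begin{stm}{6.2. Lemma}
A typical $L\subset M_k$ contains a nonzero element of $N_0\,p_k$.
\end{stm}

\begin{proof}
The equations of $\fpe(V)$ show that
\begin{align*}
\Sigma_+&=\{x=1,\ \theta=\theta^t,\ \eta=-\eta^t\},\\
\Sigma_-&=\{y=1,\ \theta=\theta^t,\ \eta=-\eta^t\}
\end{align*}
are slices through $X=1$. For a nonzero multihomogeneous $f\in L$ put
$$
2\nu(f)=(\text{degree in even vectors})-(\text{degree in odd vectors})-kn.
$$
The element $\xi=\diag(1_n,-1_n)$ gives $|x|+|\eta|-|\theta|-|y|=kn$ for
each monomial of $f$, whence $\nu(f)=|\theta|-|\eta|$. Since $f$ does not
vanish on a slice, counting the odd coordinates there gives
$$
-\tfrac12n(n-1)\le\nu(f)\le\tfrac12n(n+1).
$$

This interval has length $n^2$. If $f$ is highest for the even-first
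order, then $f^\flat\ne0$ by Lemma 2.3, and $\nu(f^\flat)=\nu(f)-n^2$. So
$\nu(f)$ and $\nu(f^\flat)$ are the two ends of the interval. This means
that
$$
f|_{\Sigma_+}=\psi_+(y)\prod_{s\le t}2\theta_{st},\qquad
f^\flat|_{\Sigma_-}=\psi_-(x)\prod_{s<t}2\eta_{st}
$$
for some polynomials $\psi_\pm$. On $\Sigma_+$ we have $P=2\theta$, and
$H\equiv y$ modulo the entries of $\theta$. On $\Sigma_-$ we have
$R=2\eta$, and $H^t\equiv x$ modulo the entries of $\eta$. Hence
$f=\psi_+(H)p_k$ if $k\ge0$, and $f^\flat=\psi_-(H^t)p_k$ if $k<0$.
\end{proof}

\ssec{6.3. Proof of Theorem 1.4.1} We use induction on $n$; the case $n=0$
is trivial. Let $L\subset M_0$. If $L$ is typical, then $L\cap N_0\ne0$ by
Lemma 6.2. Otherwise, after renumbering, a nonzero $f\in L$ is independent
of $v_n$ and $v_{\bar n}$. Then $f\in N_0$ by the induction hypothesis and
Lemma 2.4 with $I'=I\setminus\{n,\bar n\}$. Lemma 2.2 gives $M_0=N_0$.
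\qed

\section*{\S 7. Invariants of $\fspe(V)$}

\ssec{7.1. Proof of Theorem 1.4.2} The element $e_{nn}-e_{\bar n\bar n}$
splits the space of $\fspe(V)$-invariants into its eigenspaces, which are
the $M_k$ of \S 6. We know that $M_0=N_0$. Let $L\subset M_k$ with
$k\ne0$. If $L$ were not typical, then, after renumbering the vectors,
Lemma 2.4 would give an element of $M_k$ with a monomial avoiding the rows
$n$ and $\bar n$. This is impossible, since $e_{nn}-e_{\bar n\bar n}$
kills such a monomial. So $L$ is typical, and Lemmas 6.2 and 2.2 give
$M_k\subset N$. \qed

\section*{\S 8. Invariants of $\fq(V)$}

\ssec{8.1. Proof of Theorem 1.5.1} In the notation of 1.5 the argument of
3.1 applies unchanged, as in \cite[\S 8]{S1}. The subspace $X=1$ is a
slice, so an invariant $f\in\fB$ equals $f(1,YX)\in N_0$, and Lemma 2.2
applies. \qed

\section*{\S 9. Invariants of $\fsq(V)$}

Let $Z$ be an $n\times n$ matrix each of whose entries is the sum of an
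even and an odd variable. Call a function of $Z$ {\it central} if it is
killed by all the fields $Z\mapsto\xi Z-Z\xi$, $\xi\in\fq(V)$. By A3,
examples are $\qet Z$ and
$$
\pi_\lambda(Z)=\qtr Z^{\lambda_1}\cdots\qtr Z^{\lambda_n},
\qquad\lambda_1>\dots>\lambda_n>0.
$$
Central functions are studied in detail in \cite{Sha}; we need only the
following.

\begin{stm}{9.1. Lemma}
{\rm a)} $\pi_\lambda(Z)\qet Z=0$.

{\rm b)} A central polynomial $\varphi$ which vanishes when the last
column of $Z$ is zero is a linear combination of the $\pi_\lambda$.
\end{stm}

\begin{proof}
At a complex diagonal matrix with distinct nonzero eigenvalues, the fields
$\xi Z-Z\xi$ give all off-diagonal directions. By Lemma 2.1 it is
therefore enough to check both claims for $Z=\diag(z_i+\zeta_i)$, with
$z_i$ even and $\zeta_i$ odd. There $\qtr Z^j=j\sum_iz_i^{j-1}\zeta_i$,
and so
$$
\pi_\lambda=\lambda_1\cdots\lambda_n\det(z_i^{\lambda_j-1})\,
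\zeta_1\cdots\zeta_n,\qquad\qet Z=\sum_i\zeta_i/z_i.
$$
This proves a).

For $\xi=\eps e_{nn}$ with $\eps$ odd, the field is tangent to the
diagonal matrices and equals $2\eps\zeta_n\,\partial/\partial z_n$ on
them. So $\varphi|_{\zeta_n=0}$ does not depend on $z_n$. It vanishes for
$z_n=0$, hence identically, and $\zeta_n$ divides $\varphi$. Further,
$\varphi$ is invariant under conjugation by the connected group
$GL(n,\Cee)$, which contains the permutation matrices. Therefore
$\varphi=\zeta_1\cdots\zeta_n\,\psi(z)$ with $\psi$ alternating. Such a
$\psi$ is a linear combination of the determinants above.
\end{proof}

\begin{stm}{9.2. Lemma}
Each $q_\lambda$ is an $\fsq(V)$-invariant polynomial.
\end{stm}

\begin{proof}
Invariance follows from $\delta_\xi\qet X=\qtr\xi$ (A3). Since
$\qet(YX)=\qet Y+\qet X$, Lemma 9.1 a) gives
$$
q_\lambda=\pi_\lambda(YX)\qet X=-\pi_\lambda(YX)\qet Y.
$$
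Expand in the odd variables. The coefficients of the first expression have
powers of $\det X_0$ as denominators, and those of the second have powers
of $\det Y_0$. These are coprime, so the coefficients are polynomials.
\end{proof}

\ssec{9.3} The use of traces in the next lemma was suggested by the
outline in \cite[9.7]{S1}. We need Wall's theorem (\cite{Wa}; see also
\cite[\S 3.1]{CW}): {\it a finite-dimensional simple associative
superalgebra with unit over $\Cee$ is either a full supermatrix algebra or
the algebra of all supermatrices of the form
$\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ of some size.}
Each of these has a nonzero linear form which vanishes on
supercommutators, namely $\str$ or $\qtr$.

\begin{stm}{Lemma}
Let $K\ne0$ be a finite-dimensional superspace of polynomials in $Z$,
preserved by the fields $Z\mapsto\xi Z$ and $Z\mapsto Z\xi$. Then $K$
contains a nonzero central polynomial.
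\end{stm}

\begin{proof}
Let $\ell$ be an even or odd linear form on polynomials which vanishes on
$K$. Apply $\ell$ to $\varphi(ZZ')$, $\varphi\in K$, in the variable $Z'$.
The resulting polynomials in $Z$ vanish at $Z=1$ and form a space
preserved by the fields $Z\mapsto\xi Z$. By Lemma 2.1 they are zero. The
same holds for the other variable, so $\varphi(ZZ')\in K\otimes K$.

Thus $K$ is a coalgebra, with counit $\varphi\mapsto\varphi(1)$, and $K^*$
is a nonzero associative superalgebra with unit. A simple quotient of
$K^*$ supplies a nonzero $\varphi\in K^{**}=K$ which vanishes on the
supercommutators of $K^*$. This condition says that
$\varphi(ZZ')=\varphi(Z'Z)$. Differentiating at $Z'=1$, we see that
$\varphi$ is central.
\end{proof}

\ssec{9.4. Proof of Theorem 1.5.2} Define an odd derivation $F$ by
$\delta_{\eps e_{nn}}=\eps F$, where $\eps$ is odd; cf.\ \cite[9.4]{S1}.
We have $\fq(V)=\fsq(V)\oplus\Cee F$, and $\fsq(V)$ contains all brackets,
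among them $[F,F]=2F^2$. So $F$ takes $\fsq(V)$-invariants to
$\fq(V)$-invariants, and an $\fsq(V)$-invariant killed by $F$ lies in
$N_0$. Also $F(\qet X)=1$, whence $Fq_\lambda=(-1)^n\pi_\lambda(YX)$.

Let $L$ consist of $\fsq(V)$-invariants. If $FL=0$, then $L\subset N_0$.
Otherwise, by 8.1, we have $FL=\{\varphi(YX):\varphi\in K\}$ for a space
$K$ as in Lemma 9.3.

No nonzero $g\in FL$ is independent of $v_n$. Indeed, $g$ does not vanish
on the slice $X=1$, so one of its monomials contains only diagonal entries
of $X$. If $g$ were independent of $v_n$, this monomial would avoid the
$n$-th row of $X$. By invariance under $e_{nn}$, it would also avoid the
$n$-th column of $Y$. But every monomial produced by $F$ contains a
variable from that row or that column.

Since $FL$ is multigraded, it follows that all elements of $K$ vanish when
the last column of $Z$ is zero. By Lemmas 9.3 and 9.1 b), there is
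$f\in L$ with
$$
0\ne Ff=\sum c_\lambda\pi_\lambda(YX).
$$
Then $f-(-1)^n\sum c_\lambda q_\lambda$ is killed by $F$, and so lies in
$N_0$. Hence $f\in N$, and Lemma 2.2 completes the proof. \qed

\section*{Appendix. Conventions}

\ssec{A1. Odd parameters} In an {\it even supermatrix} the $(i,j)$ entry
has parity $p(i)+p(j)$. Such matrices are multiplied in the ordinary way.
The supertranspose
$$
\blk x\eta\theta y^{st}=\blk{x^t}{\theta^t}{-\eta^t}{y^t}
$$
reverses products. In the text, $\xi$ ranges over
$(\fg\otimes\Lambda)_{\bar0}$ for an auxiliary Grassmann algebra
$\Lambda$, so $\delta_\xi$ is an even derivation of $\Lambda\otimes\fA$.
If $\xi$ is an odd complex matrix times an odd parameter $\eps$, then
$\delta_\xi$ is $\eps$ times an odd derivation of $\fA$. This derivation
is the vector field meant in Lemma 2.1. The same applies to polarization
operators.

\ssec{A2. Polarization operators} With left derivatives, these operators
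are spanned by
$$
E_{st}=\sum_{i\in I}(-1)^{p(i)(p(s)+p(t))}X_{is}
\frac{\partial}{\partial X_{it}},\qquad
E'_{st}=\sum_{i\in I}Y_{si}\frac{\partial}{\partial Y_{ti}}.
$$
Each family satisfies the supercommutation relations of the matrix units.
In the queer case, write $X_{is}=x_{is}+\theta_{is}$. The operators acting
on vectors are
$$
\sum_i\Bigl(x_{is}\frac{\partial}{\partial x_{it}}
+\theta_{is}\frac{\partial}{\partial\theta_{it}}\Bigr),\qquad
\sum_i\Bigl(x_{is}\frac{\partial}{\partial\theta_{it}}
-\theta_{is}\frac{\partial}{\partial x_{it}}\Bigr).
$$
Those acting on covectors are similar, with a plus sign in both sums. In
every case, the adjoint for the Hermitian form of 2.2 is obtained, up to
sign, by exchanging $s$ and $t$.

\ssec{A3. The queer determinant} The following properties are well known
\cite{BL}. The expression $\qtr(ZZ')=\tr(Z_0Z'_1+Z_1Z'_0)$ is symmetric in
$Z$ and $Z'$. Write $Z=Z_0(1+T)$, and let $\delta$ be an even derivation.
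Since $\qtr(Z_0^{-1}\delta Z_0)=0$, we get
$$
\delta\qet Z=\qtr\bigl((1+T)^{-1}\delta T\bigr)=\qtr(Z^{-1}\delta Z).
$$
In particular, $\delta_\xi\qet X=\qtr\xi$. It also follows that all
derivatives of $\qet(YX)-\qet Y-\qet X$ vanish. This function is zero at
$X=Y=1$, and hence identically.

\begin{thebibliography}{9999}

\bibitem[BL]{BL}
Bernstein J., Leites D., The superalgebra $Q(n)$, the odd trace and the
odd determinant. C. R. Acad. Bulgare Sci. 35 (1982), 285--286

\bibitem[CW]{CW}
Cheng S.-J., Wang W., {\em Dualities and representations of Lie
superalgebras}. Amer. Math. Soc., 2012

\bibitem[DLZ]{DLZ}
Deligne P., Lehrer G. I., Zhang R. B., The first fundamental theorem of
invariant theory for the orthosymplectic super group. Adv. Math. 327
(2018), 4--24; arXiv:1508.04202

\bibitem[LZ1]{LZ1}
Lehrer G. I., Zhang R. B., The first fundamental theorem of invariant
theory for the orthosymplectic supergroup. Comm. Math. Phys. 349 (2017),
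661--702; arXiv:1401.7395

\bibitem[LZ2]{LZ2}
Lehrer G. I., Zhang R. B., Invariants of the orthosymplectic Lie
superalgebra and super Pfaffians. Math. Z. 286 (2017), 893--917;
arXiv:1507.01329

\bibitem[S1]{S1}
Sergeev A., An analog of the classical invariant theory for Lie
superalgebras. arXiv:math/9810113 (we cite the numbering of this version);
Michigan Math. J. 49 (2001), 113--146

\bibitem[S2]{S2}
Sergeev A., An analog of the classical invariant theory for Lie
superalgebras. II. arXiv:math/9904079

\bibitem[Sha]{Sha}
Shander V., Invariant functions on supermatrices. arXiv:math/9810112

\bibitem[She]{She}
Sherman A., Spherical supervarieties. arXiv:1910.09610

\bibitem[Wa]{Wa}
Wall C. T. C., Graded Brauer groups. J. Reine Angew. Math. 213 (1964),
187--199

\bibitem[Wy]{Wy}
Weyl H., {\em The classical groups. Their invariants and representations}.
Princeton Univ. Press, 2nd ed., 1946

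\end{thebibliography}
\end{document}
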